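\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PG}{\mathfrak{P}_G}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ns}{\triangleleft}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{Normal zeta functions of class two nilpotent groups with smooth Pfaffian: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

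\begin{abstract}
We give a short derivation of Paajanen's formula for the local normal zeta functions of a class two nilpotent group with smooth Pfaffian hypersurface. The formula is false in the generality originally stated, and we exhibit a counterexample. Under the original hypotheses we prove a decomposition that is always valid. It reduces to the closed formula, with the Fano varieties replaced by certain degeneracy loci, exactly when one of these loci is smooth. As a corollary we prove the original formula for precisely those groups for which it is true.
\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated torsion-free nilpotent group. Grunewald, Segal and Smith \cite{GSS} encoded its normal subgroup growth in the Dirichlet series
\[
\zeta_G^\ns(s)=\sum_{H\ns_f G}|G:H|^{-s}=\prod_p\zeta^\ns_{G,p}(s),
\]
whose local factor at $p$ counts the normal subgroups of $p$-power index. They proved that each local factor is rational in $p^{-s}$. Du Sautoy and Grunewald \cite{dSG} showed that its variation with $p$ is governed by the numbers of $\F_p$-points on finitely many varieties, and du Sautoy \cite{dS} found a group for which an elliptic curve is needed.

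In class two one can hope to name these varieties. Voll \cite{VAmer,VFE} computed almost all local factors when the Pfaffian hypersurface of $G$ is smooth and contains no line. Paajanen treated the free class two group on four generators \cite{PF24}, whose Pfaffian contains lines and planes. She then stated a formula for all smooth Pfaffians \cite[Theorem 1.7]{P}. Her argument computes $p$-adic valuations in local coordinates, separates lattices according to how their flags meet the Pfaffian, and ends with summation formulae taken from \cite{PF24}. Later explicit formulae, such as those of \cite{CSV}, concern other families of groups, and we know of no second proof.

Here we replace that argument by three elementary steps. We pass from a finite abelian $p$-group $S$ to $pS$, we telescope along the chain $S,pS,p^2S,\dots$, and we apply Hensel's lemma to a random flag. \emph{The theorem of \cite{P} cannot be proved as it stands, because it is false} for some groups whose Pfaffian is a cubic threefold. We therefore prove a corrected theorem and determine exactly when the original formula holds.

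\begin{Def}
Throughout, $G=\Gamma\times\Z^m$, where $\Gamma$ has class two, $Z(\Gamma)=[\Gamma,\Gamma]\cong\Z^{d'}$, and $\Gamma/Z(\Gamma)\cong\Z^d$ with $d$ even. Choose bases $x_1,\dots,x_d$ modulo the centre and $y_1,\dots,y_{d'}$ of the centre. Then $[x_a,x_b]=M(\mathbf y)_{ab}$ for an alternating matrix $M$ of integral linear forms. The \emph{Pfaffian hypersurface} $\PG\subset\PP^{d'-1}$ is defined by $\Pf M=0$.
\end{Def}

As in \cite{P}, we always assume that $\Pf M\ne0$ and that $\PG$ is reduced and smooth. Thus $\Pf M$ and its partial derivatives have no common projective zero over $\overline\Q$. We call $p$ \emph{good} if they have none over $\overline\F_p$. Almost all primes are good.

\begin{Def}
Let $\Gr_i$ be the Grassmannian of $i$-dimensional subspaces of $d'$-space, of dimension $n_i=i(d'-i)$. The \emph{Fano variety} $F_{i-1}\subset\Gr_i$ consists of the subspaces on which $\Pf M$ vanishes. For a subspace $\Pi$ with basis $w_1,\dots,w_i$, let $M(\Pi)$ be the $di\times d$ matrix obtained by stacking $M(w_1),\dots,M(w_i)$. The \emph{degeneracy loci} are the following schemes over $\Z$: $D_1=\PG$, and for $i\ge2$ the subscheme $D_i\subset\Gr_i$ cut out by the $d\times d$ minors of $M(\Pi)$.
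\end{Def}

Over a field, $\Pi$ lies on $D_i$ when the matrices $M(y)$, $y\in\Pi$, have a common non-zero kernel vector. Hence $D_i\subseteq F_{i-1}$. Unless we say otherwise, smoothness and components are understood over $\Q$.

\subsection{Results}

Put $t=p^{-s}$ and $\zeta_p(s)=(1-t)^{-1}$, and set
\[
X_i=p^{i(d+m)+n_i}\,t^{d+i},\qquad \tau_1=2,\qquad \tau_i=1\quad(i\ge2).
\]
A \emph{partition} will be a finite, possibly empty, sequence $\mu=(\mu_1\ge\mu_2\ge\cdots)$ of integers between $1$ and $d'$. We write $U^\mu=\prod_kU_{\mu_k}$ for any family $(U_i)$.

\begin{Def}
For a finite set or sequence $J$ of integers, let the polynomial $b^n_J(p)$ count the flags in $\F_p^n$ whose dimensions are the members of $J$ strictly between $0$ and $n$. We abbreviate $b^{d'}_J$ to $b_J$. The \emph{Igusa factor} is
\begin{equation}\label{igusa}
\I_{n-1}(U_1,\dots,U_{n-1})=\sum_{J\subseteq\{1,\dots,n-1\}}b^n_J(p^{-1})\prod_{j\in J}\frac{U_j}{1-U_j}
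=\sum_{\mu:\ \text{all }\mu_k<n}b^n_\mu(p^{-1})\,U^\mu .
\end{equation}
In particular $\I_0=1$. We put $W_0=\I_{d'-1}(X_1,\dots,X_{d'-1})$.
\end{Def}

\begin{Def}
Let $D_\iota$ be an irreducible component of $D_i$. Write $d_\iota$ for its dimension and $\n_\iota(p)$ for the number of $\F_p$-points of its closure over $\Z$. For $j\le i$, the $j$-dimensional subspaces of members of $D_\iota$ form an irreducible family. They therefore lie on a component $D_{\iota_j}$ of $D_j$, which is unique if $D_j$ is smooth. Put $Y_\iota=p^{i(d+m)+d_\iota}\,t^{d+i-\tau_i}$ and
\[
W_\iota=\I_{d'-i-1}(X_{i+1},\dots,X_{d'-1})\;
\frac{p^{-d_\iota}Y_\iota-p^{-n_i}X_i}{(1-X_i)(1-Y_\iota)}\;
\I_{i-1}(Y_{\iota_1},\dots,Y_{\iota_{i-1}}).
\]
\end{Def}

These are the rational functions and numerical data of \cite{P}. We need one further quantity.

\begin{Def}
For $g\in\GL_{d'}(\Z_p)$, let $\Pi_j(g)$ be the span of the first $j$ columns of $g$. Given a non-empty partition $\nu$, call $g$ \emph{$\nu$-degenerate} if
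\begin{equation}\label{deg}
\Pi_{\nu_k}(g)\bmod p^k\ \in\ D_{\nu_k}(\Z/p^k)\qquad\text{for every }k.
\end{equation}
Let $\pi(\nu)$ be the Haar probability of this event.
\end{Def}

\begin{theo}\label{main}
Let $G$ be as above, with $\PG$ reduced, smooth and non-zero.
\begin{enumerate}[\upshape(a)]
\item For every good prime $p$,
\[
\zeta^\ns_{G,p}(s)=\zeta_{\Z^{d+m},p}(s)\,\zeta_p\big((d+d')s-d'(d+m)\big)\Big(W_0+\sum_{i=1}^{d'-1}C_i\Big),
\]
where
\[
C_i=\I_{d'-i-1}(X_{i+1},\dots,X_{d'-1})\,\frac{1-t^{\tau_i}}{1-X_i}
\sum_{\nu:\ \nu_1=i}b_\nu(p^{-1})\,\pi(\nu)\prod_kt^{-\tau_{\nu_k}}X_{\nu_k}.
\]
\item If the $D_i$ are smooth, then for almost all $p$
\begin{equation}\label{closed}
\zeta^\ns_{G,p}(s)=\zeta_{\Z^{d+m},p}(s)\,\zeta_p\big((d+d')s-d'(d+m)\big)\Big(W_0+\sum_{i=1}^{d'-1}\sum_\iota\n_\iota(p)W_\iota\Big),
\end{equation}
where the inner sum is over the components of $D_i$.
\end{enumerate}
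\end{theo}

The hypothesis in (b) concerns only $D_2$, and it cannot be weakened.

\begin{prop}\label{sharp}
\begin{enumerate}[\upshape(a)]
\item For $i\ne2$, the scheme $D_i$ is smooth and is a union of components of $F_{i-1}$. It is empty for $i\ge4$.
\item If $d\le4$ or $d'\le4$, then $D_2$ too is smooth and a union of components of $F_1$. For any $d$ and $d'$, the scheme $D_2$ is smooth when $M$ is generic.
\item Suppose that \eqref{closed} holds for almost all $p$, with the sum for $i=2$ taken over some fixed set of components of $D_2$. Then this set contains every component, and $D_2$ is smooth.
\end{enumerate}
\end{prop}

By \emph{Paajanen's formula} we mean \eqref{closed} with the inner sum taken over the components of $F_{i-1}$, each weighted by a number $\delta_\iota$. Here $\delta_\iota=1$ if all members of the component have a common kernel vector, and $\delta_\iota=0$ otherwise. This is \cite[Theorem 1.7]{P} with two misprints removed. The statement there has $d(d+m)$ for $d'(d+m)$ and sets the empty factors equal to $0$; Lemma 8.1 and Section 11 of that paper show what is intended.

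\begin{cor}\label{iff}
Paajanen's formula holds for almost all $p$ if and only if $D_2$ is smooth and is a union of components of $F_1$. In particular it holds if $d\le4$, if $d'\le4$, or if $\PG$ contains no line.
\end{cor}

Both conditions can fail.

\begin{prop}\label{counter}
There is a group with $d=6$, $d'=5$, $m=0$ and smooth Pfaffian for which Paajanen's formula fails at almost every prime, whichever value $\delta_\iota\in\{0,1\}$ is given to the Fano variety of lines. For this group $D_2$ is singular.
\end{prop}

\begin{remark}
The two conditions correspond to two steps in \cite{P}. Section 6 there assigns a single corank to each component of a Fano variety, although the rank can drop on a proper closed subset. Proposition 10.4 there counts solutions as if the defining equations were local coordinates, which requires smoothness. The drop in rank is familiar to geometers. For a general $6\times6$ matrix in five variables, $D_2$ is the curve of jumping lines studied by Adler and Ramanan \cite{AR}, a smooth curve of genus $26$ in the Fano surface \cite[\S4]{IM}. By Theorem \ref{main}, it is this curve whose points the zeta function counts.
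\end{remark}

\subsection{Layout of the paper}

Sections \ref{lattices} to \ref{factors} contain the whole proof of Theorem \ref{main}. Section \ref{smoothness} proves Proposition \ref{sharp} and Corollary \ref{iff}, and Section \ref{example} gives the counterexample. No result of \cite{P} or \cite{PF24} is used.

Several ingredients are known, and we reprove them. Lemma \ref{gss} is \cite[Lemma 6.1]{GSS} in dual form. The count in Lemma \ref{count} goes back to Birkhoff \cite{Bir} and appears in this form in \cite{VFE}. The case $i=1$ of Lemma \ref{rank} is \cite[Lemma 1]{Vsing}, and the case $i\ge2$ is stated in \cite[\S6]{P}. It was Voll's idea to correct $W_0$ along the Pfaffian by means of Hensel's lemma \cite{VFE}, and to replace sums over lattices by $p$-adic integrals over matrices \cite{VAnn}. The simplification comes from Lemmas \ref{peel} and \ref{kappa} and the identity \eqref{telescope}.

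\section{Lattices and flags}\label{lattices}

We work with the duals of lattices in $[G,G]$, that is, with finite subgroups $S$ of $(\Q_p/\Z_p)^{d'}$. For a partition $\mu$ and $g\in\GL_{d'}(\Z_p)$, let $S_\mu(g)$ be the image of $\sum_kp^{-k}\,\Pi_{\mu_k}(g)$ in this group. Put $\lambda_j=|\{k:\mu_k\ge j\}|$. Then $S_\mu(g)$ is the direct sum over $j$ of the cyclic groups generated by $p^{-\lambda_j}$ times the $j$th column of $g$.

By the elementary divisor theorem, each $S$ equals $S_\mu(g)$ for some $g$ and a unique $\mu$, called its \emph{type}. If $g$ is Haar random, then $S_\mu(g)=gS_\mu(1)$ is uniformly distributed among the subgroups of type $\mu$. Also
\begin{equation}\label{shift}
|S_\mu(g)|=p^{\sum_k\mu_k},\qquad pS_\mu(g)=S_{(\mu_2,\mu_3,\dots)}(g).
\end{equation}

\begin{lemma}\label{count}
There are $b_\mu(p^{-1})\prod_kp^{n_{\mu_k}}$ subgroups of type $\mu$.
\end{lemma}

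\begin{proof}
The matrix $g$ fixes $S_\mu(1)$ exactly when $p^{\lambda_b-\lambda_a}$ divides $g_{ab}$ for all pairs with $\lambda_b>\lambda_a$. Modulo $p$ this says that $g$ fixes a flag with dimensions $\mu_k$. The stabiliser therefore has index
\[
b_\mu(p)\prod_{\lambda_b>\lambda_a}p^{\lambda_b-\lambda_a-1}.
\]
The number of pairs is the degree of the palindromic polynomial $b_\mu$. The difference $\lambda_b-\lambda_a$ counts the $k$ with $b\le\mu_k<a$, so these differences add up to $\sum_kn_{\mu_k}$.
\end{proof}

\section{Solution sets of the congruences}\label{congruences}

\begin{lemma}\label{rank}
Work over $\overline\Q$, or over $\overline\F_p$ with $p$ good. If $\Pi$ has dimension $i\ge1$, then $\dim\ker M(\Pi)\le\tau_i$.
\end{lemma}

\begin{proof}
Suppose that the kernel has dimension at least two. We may assume that it contains the first two basis vectors, so that the first two rows of $M$ vanish on $\Pi$. Let $M'$ be $M$ without its first two rows and columns. Then
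\[
\Pf M=M_{12}\Pf M'+R,
\]
where each term of $R$ is divisible by some $M_{1a}M_{2b}$. A non-zero $y\in\Pi$ with $\Pf M'(y)=0$ would thus be a singular point of $\PG$, so there is no such $y$. Hence the kernel has dimension exactly two. Moreover $i=1$, because a form of positive degree has a zero on every projective line. (If $d=2$, then $d'=1$ anyway.)
\end{proof}

For a finite subgroup $S\le(\Q_p/\Z_p)^{d'}$ put
\[
V(S)=\{v\in\Z_p^d:\ M(y)v=0\text{ in }(\Q_p/\Z_p)^d\text{ for all }y\in S\}.
\]
Let $\kappa(S)$ be the dimension of the image of $V(S)$ in $\F_p^d$.

\begin{lemma}\label{peel}
$|\Z_p^d:V(S)|=p^{d-\kappa(S)}\,|\Z_p^d:V(pS)|$.
\end{lemma}

\begin{proof}
The subgroup $V(S)+p\Z_p^d$ has index $p^{d-\kappa(S)}$ in $\Z_p^d$. Its quotient by $V(S)$ is $p\Z_p^d/(V(S)\cap p\Z_p^d)$, and $V(S)\cap p\Z_p^d=pV(pS)$.
\end{proof}

\begin{lemma}\label{kappa}
Let $p$ be good and $\nu$ non-empty. Then $\kappa(S_\nu(g))$ equals $\tau_{\nu_1}$ if $g$ is $\nu$-degenerate, and $0$ otherwise.
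\end{lemma}

\begin{proof}
Write $\Pi_j=\Pi_j(g)$. By Lemma \ref{rank}, the elementary divisors of $M(\Pi_j)$ are $d-\tau_j$ ones followed by $\tau_j$ copies of some $f\in\Z_p$. (For $j=1$, recall that the elementary divisors of an alternating matrix come in pairs.) The equations of $D_j$, evaluated at $\Pi_j$, generate the ideal $(f)$. In suitable coordinates, the congruence $M(\Pi_j)v\equiv0\bmod p^k$ says that $p^k$ divides $v_a$ for $a\le d-\tau_j$ and divides $fv_a$ for $a>d-\tau_j$. We read off two facts.
\begin{enumerate}[(i)]
\item There is a solution $v\not\equiv0\bmod p$ if and only if $p^k\mid f$, that is, if and only if $\Pi_j\bmod p^k$ lies on $D_j$.
\item In that case the solutions have a $\tau_j$-dimensional image in $\F_p^d$, and each solution modulo $p^{k-1}$ is congruent modulo $p^{k-1}$ to a solution modulo $p^k$.
\end{enumerate}
Now $V(S_\nu(g))$ is the solution set of the system
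\[
M(\Pi_{\nu_k})\,v\equiv0\bmod p^k\qquad(k=1,2,\dots).
\]
If $\kappa(S_\nu(g))>0$, then $g$ is $\nu$-degenerate by (i).

Conversely, let $g$ be $\nu$-degenerate, and let $v$ satisfy the first $k-1\ge1$ congruences. As $\Pi_{\nu_k}\subseteq\Pi_{\nu_{k-1}}$, it satisfies the $k$th modulo $p^{k-1}$. By (ii), adding a multiple of $p^{k-1}$ makes it satisfy the $k$th as well, and this preserves the earlier ones. So every solution of the first congruence agrees modulo $p$ with a solution of the whole system, and (ii) gives $\kappa(S_\nu(g))=\tau_{\nu_1}$.
\end{proof}

\section{Decomposing the zeta function}\label{decomposing}

\begin{lemma}\label{gss}
For every prime $p$ we have $\zeta^\ns_{G,p}(s)=\zeta_{\Z^{d+m},p}(s)\,B$, where
\[
B=\sum_S|S|^{d+m-s}\,|\Z_p^d:V(S)|^{-s}
\]
and $S$ runs over the finite subgroups of $(\Q_p/\Z_p)^{d'}$.
\end{lemma}

\begin{proof}
Write $G'=[G,G]$. Fix $\Lambda\le G'$ of $p$-power index, and put $X/\Lambda=Z(G/\Lambda)$. A subgroup $H$ with $H\cap G'=\Lambda$ is normal exactly when $H\le X$. To specify such an $H$ of $p$-power index, first choose $\overline H=HG'/G'$, of $p$-power index in $X/G'\cong\Z^{d+m}$. Then choose a complement $H/\Lambda$ to $G'/\Lambda$ in the abelian group $HG'/\Lambda$. Since $\overline H$ is free of rank $d+m$, there are $|G':\Lambda|^{d+m}$ complements. These subgroups therefore contribute
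\[
\zeta_{\Z^{d+m},p}(s)\,|G':\Lambda|^{d+m-s}\,|G:X|^{-s}.
\]
Finally, let $S$ be the annihilator of $\Lambda$ in $\operatorname{Hom}(G',\Q_p/\Z_p)=(\Q_p/\Z_p)^{d'}$. The map $\Lambda\mapsto S$ is a bijection, with $|S|=|G':\Lambda|$ and $|\Z_p^d:V(S)|=|G:X|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
All sums are formal power series in $t$. Let $\mu=(\mu_1,\dots,\mu_n)$ and $S=S_\mu(g)$, and put $\kappa_k=\kappa(p^{k-1}S)$. By \eqref{shift} and Lemma \ref{peel}, the term of $B$ belonging to $S$ is $\prod_kp^{(d+m)\mu_k}t^{\mu_k+d-\kappa_k}$. Lemma \ref{count} then gives
\begin{equation}\label{average}
B=\sum_\mu b_\mu(p^{-1})\,X^\mu\;\mathbb E\big[t^{-(\kappa_1+\dots+\kappa_n)}\big],
\end{equation}
where $\mathbb E$ is the average over $g$. We telescope:
\begin{equation}\label{telescope}
t^{-(\kappa_1+\dots+\kappa_n)}=1+\sum_{k=1}^n(1-t^{\kappa_k})\,t^{-(\kappa_k+\dots+\kappa_n)}.
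\end{equation}

Cut $\mu$ into the head $\rho=(\mu_1,\dots,\mu_{k-1})$ and the tail $\nu=(\mu_k,\dots,\mu_n)$, and put $i=\nu_1$. Then $p^{k-1}S=S_\nu(g)$. By Lemma \ref{kappa}, the $k$th summand vanishes unless $g$ is $\nu$-degenerate. If $g$ is $\nu$-degenerate, then $\kappa_l>0$ for all $l\ge k$, because $V(p^{k-1}S)\subseteq V(p^{l-1}S)$. The same lemma then gives $\kappa_l=\tau_{\mu_l}$. So the $k$th summand has average
\[
(1-t^{\tau_i})\,\pi(\nu)\prod_lt^{-\tau_{\nu_l}},
\]
which depends only on the tail. It is zero if $i=d'$, since $\Pf M\not\equiv0\bmod p$.

It remains to sum over $\mu$ and $k$, that is, over all non-empty tails $\nu$ and all heads $\rho$ with parts at least $i=\nu_1$. A flag containing an $i$-dimensional space consists of a flag ending in that space and a flag in the quotient. Hence $b_\mu=b_\nu\,b^{d'-i}_{\rho-i}$. Parts of $\rho$ equal to $i$ or $d'$ do not affect the last factor, so \eqref{igusa} yields
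\[
\sum_\rho b^{d'-i}_{\rho-i}(p^{-1})\,X^\rho=\frac{\I_{d'-i-1}(X_{i+1},\dots,X_{d'-1})}{(1-X_i)(1-X_{d'})}.
\]
In the same way, the term $1$ of \eqref{telescope} contributes $W_0/(1-X_{d'})$ to \eqref{average}. Thus $B=(W_0+\sum_iC_i)/(1-X_{d'})$, and $(1-X_{d'})^{-1}=\zeta_p((d+d')s-d'(d+m))$.
\end{proof}

\section{Igusa factors}\label{factors}

\begin{proof}[Proof of Theorem \ref{main}(b)]
After discarding finitely many primes, we may assume that $p$ is good and that the closures of the components of each $D_j$ are smooth over $\Z_p$, are disjoint, and cover $D_j$ over $\Z_p$.

Let $\nu_1=i$. We test the conditions \eqref{deg} in turn, noting that the $k$th depends only on $g\bmod p^k$. The probability that $\Pi_i\bmod p$ lies on a given component $D_\iota$ is $\n_\iota(p)/b_{\{i\}}(p)$.

Suppose that this happens, and fix $g\bmod p^k$ satisfying the first $k$ conditions. Put $j=\nu_{k+1}$. Since $\Pi_j\subseteq\Pi_{\nu_k}$, fact (i) in the proof of Lemma \ref{kappa} shows that $\Pi_j\bmod p^k$ lies on $D_j$. It lies on the component $D_{\iota_j}$, because $\Pi_j\subseteq\Pi_i$. This point has $p^{n_j}$ lifts to $\Gr_j(\Z/p^{k+1})$. They are equally likely, since the matrices congruent to $1$ modulo $p^k$ permute them transitively. By Hensel's lemma exactly $p^{d_{\iota_j}}$ of them lie on $D_j$. The next condition therefore holds with probability $p^{d_{\iota_j}-n_j}$, and so
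\begin{equation}\label{hensel}
\pi(\nu)=\sum_\iota\frac{\n_\iota(p)}{b_{\{i\}}(p)}\prod_{k\ge2}p^{\,d_{\iota_{\nu_k}}-n_{\nu_k}}.
\end{equation}

Now $b_\nu(p^{-1})=p^{-n_i}\,b_{\{i\}}(p)\,b^i_\nu(p^{-1})$ and $Y_{\iota_j}=p^{d_{\iota_j}-n_j}t^{-\tau_j}X_j$. By \eqref{igusa}, the sum over $\nu$ in $C_i$ becomes
\[
\sum_\iota\n_\iota(p)\,p^{-d_\iota}\sum_{\nu_1=i}b^i_\nu(p^{-1})\prod_kY_{\iota_{\nu_k}}
=\sum_\iota\n_\iota(p)\,\frac{p^{-d_\iota}Y_\iota}{1-Y_\iota}\,\I_{i-1}(Y_{\iota_1},\dots,Y_{\iota_{i-1}}).
\]
Since $(1-t^{\tau_i})\,p^{-d_\iota}Y_\iota=p^{-d_\iota}Y_\iota-p^{-n_i}X_i$, we obtain $C_i=\sum_\iota\n_\iota(p)W_\iota$.
\end{proof}

\section{The smoothness condition}\label{smoothness}

\begin{proof}[Proof of Proposition \ref{sharp}(a) and (b)]
We work over $\overline\Q$. Since $D_1=F_0=\PG$, and $d'=1$ if $d=2$, we may assume that $i\ge2$ and $d\ge4$. Alternating matrices of corank at least four form a cone of codimension six, so Lemma \ref{rank} forces $d'\le6$.

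By the same lemma, some $(d-1)$-minor of $M(\Pi)$ is invertible. A point of $D_i$ over a local ring therefore has a common kernel vector $v$ with a unit coordinate, unique up to scaling. As $M(y)v=0$ implies $\Pf M(y)\cdot v=0$, the scheme $D_i$ is a closed subscheme of the Fano scheme $F_{i-1}$.

Let $\Pi\in F_{i-1}$ be given by $y_a=0$ for $a>i$, and write $\Pf M=\sum_{a>i}y_ah_a$. By smoothness, the $d'-i$ forms $h_a|_\Pi$ have no common projective zero, so $d'\ge2i$. Thus $i\le3$, and $d'=2i$ both when $i=3$ and when $d'\le4$.

Suppose that $d'=2i$ and $d\ge6$. The $h_a|_\Pi$ are then a regular sequence of forms of degree at least two, so they satisfy no non-trivial relation with linear coefficients. Such relations are exactly the tangent vectors to $F_{i-1}$ at $\Pi$. Hence $F_{i-1}$ is finite and reduced (compare Starr's appendix to \cite{BHB}), and $D_i$ consists of some of its points.

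If $d=4$, then $\PG$ is a smooth quadric, and its Fano schemes are smooth \cite[Lecture 22]{Har}. Taking kernels identifies the singular alternating $4\times4$ matrices, up to scalars, with the lines of $\PP^3$. A line on this Klein quadric consists of concurrent lines. Its planes form two disjoint closed families, of which exactly one consists of concurrent lines. So $D_i$ is a union of connected components of $F_{i-1}$.

Finally, the triples $(M,\Pi,v)$ with $\dim\Pi=2$ and $M(\Pi)v=0$ form a vector bundle over $\Gr_2\times\PP^{d-1}$. Its fibre over a matrix $M$ with smooth Pfaffian is $D_2$. The assertion about generic $M$ follows from generic smoothness in characteristic zero.
\end{proof}

Assume from now on that $d'\ge3$, since otherwise $D_2$ is empty. Put $N_k=|D_2(\Z/p^k)|$. If $\nu$ consists of $k\ge1$ twos and $l$ ones, then the argument for \eqref{hensel} needs only the smoothness of $D_1$ and gives $\pi(\nu)=p^{-l}N_k/|\Gr_2(\Z/p^k)|$. So for every good prime, whether or not $D_2$ is smooth,
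\begin{equation}\label{C2}
C_2=\I_{d'-3}(X_3,\dots,X_{d'-1})\,\frac{1-t}{1-X_2}\,\I_1\big(p^{d+m+d'-2}t^{d-1}\big)
\sum_{k\ge1}N_k\big(p^{2(d+m)}t^{d+1}\big)^k .
\end{equation}
The factor in front of the sum has constant term $1$. The series $\sum_\iota\n_\iota(p)W_\iota$ for $i=2$ is the same expression with $N_k$ replaced by $\sum_\iota\n_\iota(p)\,p^{(k-1)d_\iota}$.

\begin{proof}[Proof of Proposition \ref{sharp}(c)]
Compare \eqref{closed} with Theorem \ref{main}(a) for large $p$. The terms with $i=1$ agree, and those with $i\ge4$ vanish. For $i=3$, formula \eqref{hensel} is valid for $\nu=(3,1,\dots,1)$, and all other $\nu$ contribute multiples of $t^{2d+3}$ to both sides. So the terms with $i=2$ agree modulo $t^{2d+3}$, and \eqref{C2} gives
\begin{equation}\label{N2}
N_2=\sum_\iota\n_\iota(p)\,p^{d_\iota},
\end{equation}
where the sum is over the chosen components.

Partition $D_2$ into smooth locally closed subvarieties over $\Q$. By Hensel's lemma, for large $p$ every $x\in D_2(\F_p)$ lifts to $\Z_p$. It then has exactly $p^{e(x)}$ lifts to $\Z/p^2$, where $e(x)$ is the dimension of the tangent space of $D_2\otimes\F_p$ at $x$.

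Each component through $x$ has $d_\iota\le e(x)$. If equality holds for one of them, then $x$ is a smooth point and no other component passes through it. So, once $p$ also exceeds the number of components,
\[
p^{e(x)}\ \ge\sum_{\text{chosen }D_\iota\ni x}p^{d_\iota},
\]
with equality only if $x$ lies on a chosen component of dimension $e(x)$. Summing over $x$, we see from \eqref{N2} that equality holds for every $x$. But a point of $D_2(\overline\Q)$ that is singular, or lies on no chosen component, would reduce to a point with strict inequality at all large primes that split completely in its field of definition. There are infinitely many such primes, so no such point exists.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
The components of $F_{i-1}$ with $\delta_\iota=1$ are components of $D_i$. For $i\ne2$ they are all of them, by Proposition \ref{sharp}(a). Now apply Theorem \ref{main}(b) and Proposition \ref{sharp}(b) and (c).
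\end{proof}

\section{Example}\label{example}

We prove Proposition \ref{counter}. Let $G$ be the group with matrix of relations
\[
M(\mathbf y)=\begin{pmatrix}
0&y_4&0&y_1&y_2&y_5\\
-y_4&0&0&0&y_1+y_3&y_2\\
0&0&0&y_3&y_4&y_5\\
-y_1&0&-y_3&0&-y_5&y_4\\
-y_2&-y_1-y_3&-y_4&y_5&0&-y_3\\
-y_5&-y_2&-y_5&-y_4&y_3&0
\end{pmatrix}.
\]
Expanding along the first row gives
\[
-\Pf M=y_1^2y_5-y_1y_2y_4+y_2^2y_3+c(y_3,y_4,y_5),\qquad
c=y_3^2(y_4-y_5)+y_4(y_4^2+y_5^2).
\]
Every $y_j$ occurs as an entry and $\Pf M\ne0$, so $Z(G)=[G,G]$.

\subsection{The Pfaffian is smooth}

The partial derivatives of $c$ are $2y_3(y_4-y_5)$, $y_3^2+3y_4^2+y_5^2$ and $2y_4y_5-y_3^2$. They vanish together only at the origin, so $\PG$ has no singular point with $y_1=y_2=0$.

At a singular point with $(y_1,y_2)=(a,b)\ne(0,0)$, the derivatives in $y_1$ and $y_2$ force $(y_3,y_4,y_5)=\lambda(a^2,2ab,b^2)$ for some $\lambda$. The other three derivatives give $\lambda^2\,\nabla c(a^2,2ab,b^2)=-(b^2,-ab,a^2)$. So $\lambda\ne0$, and by the chain rule $(a:b)$ is a repeated zero of
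\[
c(a^2,2ab,b^2)=ab\,(2a^4-a^3b+8a^2b^2+2b^4).
\]
Now $2z^4-z^3+8z^2+2$ has derivative $z(8z^2-3z+16)$. The quadratic factor is irreducible and primitive, and by Gauss's lemma it cannot divide a polynomial in $\Z[z]$ with leading coefficient $2$. Hence there is no repeated zero, and $\PG$ is a smooth cubic threefold.

\subsection{The formula fails}

We use the theorem of Clemens and Griffiths \cite{CG} that the lines on a smooth complex cubic threefold form an irreducible surface. Thus $F_1$ has a single component. Also $F_2$ is empty, because $d'<6$.

Let $e_1,\dots,e_5$ and $u_1,\dots,u_6$ be the standard bases of $\Z^5$ and $\Z^6$. Over any field,
\[
\ker M(e_1)=\langle u_3,u_6\rangle,\quad
\ker M(e_2)=\langle u_3,u_4\rangle,\quad
\ker M(e_3)=\langle u_1,u_2-u_6\rangle .
\]
Both $\langle e_1,e_2\rangle$ and $\langle e_1,e_3\rangle$ lie on $\PG$. The first lies on $D_2$ and the second does not. Therefore
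\[
0<|D_2(\F_p)|<|F_1(\F_p)|
\]
for every $p$. By \eqref{C2}, the coefficient of $t^7$ in $C_2$ is $p^{12}|D_2(\F_p)|$. In Paajanen's formula the corresponding coefficient is $\delta\,p^{12}|F_1(\F_p)|$ with $\delta\in\{0,1\}$, and the terms with $i\ne2$ agree with ours. So for almost all $p$ that formula gives the wrong number of normal subgroups of index $p^7$.

\subsection{The locus $D_2$ is singular}

As a proper closed subset of an irreducible surface, $D_2$ has dimension at most one. But over $\Q[\varepsilon]/(\varepsilon^2)$, for all $\alpha$ and $\beta$, the vector $u_3-\varepsilon(\alpha u_1+\beta u_2)$ lies in the kernels of both
\[
M\big(e_1+\varepsilon(\alpha e_3+\beta e_4)\big)\quad\text{and}\quad M\big(e_2+\varepsilon(\alpha e_4+\beta e_5)\big).
\]
The tangent space of $D_2$ at $\langle e_1,e_2\rangle$ thus has dimension at least two, so $D_2$ is singular there. This proves Proposition \ref{counter}. For this group the zeta function is given by Theorem \ref{main}(a) and \eqref{C2}.

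\end{document}
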